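\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{claim}{}[section]
\newtheorem{defn}[claim]{Definition}
\newtheorem{thm}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\newtheorem{cor}[claim]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title[Exact criteria for freeness under entry permutations]{Exact criteria for the asymptotic freeness of Gaussian and Wigner matrices with permuted entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the families of entry permutations that turn a Gaussian random matrix into an asymptotically free family, with no assumption on the permutations or on the individual limit distributions. For semicircular and circular limits the criterion is a finite set of counting conditions, and it extends to Wigner matrices. For these limits we also find the exact threshold for strong convergence.
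\end{abstract}

\maketitle

\section{Introduction}

Two random matrices with the same entries can be asymptotically free. Mingo and Popa \cite{MP} proved this for a unitarily invariant matrix and its transpose. Popa \cite[Theorem 3.2]{Popa} then considered general permutations of the entries of a Gaussian matrix. He gave two counting conditions under which the permuted matrices converge to a free family of semicircular and circular elements, and an example showing that these conditions are not necessary.

Au \cite{Au} extended the study to symmetric permutations of Wigner matrices. He characterized asymptotic traffic independence and gave sufficient conditions for freeness and for convergence to correlated semicircular families. Uniformly random permutations are treated in \cite{PST}, and flattenings of random tensors in \cite{DMN}. To our knowledge, no necessary and sufficient condition for the freeness of general entry permutations was known, either in distribution or in norm. This paper gives such conditions.

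We compare the matrices with an operator-valued semicircular family, following Shlyakhtenko \cite{Sh}. For norms, the comparison rests on the theory of \cite{BBH,BCSH,BH} and on the linearization of \cite{HT}; see \cite{JLNP} for other strong limit theorems obtained in this way. Those results do not decide when the comparison family is free over the scalars, or when its norms are those of a free family. These are the questions answered here.

Section 2 sets up the notation and proves the comparison. Section 3 contains three results. Theorem \ref{thm:semi} and Corollary \ref{cor:count} replace Popa's conditions by ones that are necessary and sufficient for his conclusion, and do the same for the semicircular limits considered by Au. This step is short, and is a multivariable form of the criterion of Nica, Shlyakhtenko and Speicher \cite{NSS} for a band matrix to have a semicircular limit. Theorem \ref{thm:free}, the main result, drops every assumption on the individual limits. Arbitrary entry permutations of a Gaussian matrix are asymptotically free if and only if the entrywise expectation factorizes on alternating centered products, and this is equivalent to the asymptotic vanishing of explicit deterministic matrices. Theorem \ref{thm:strong} shows that convergence to a free family of semicircular and circular elements is strong if and only if a parameter $\theta$, computed from the second moments, is at most $1$. A threshold of a similar kind, in a different model, appears in \cite{block}. Section 4 gives two examples. The first shows that the conditions of Theorem \ref{thm:free} cannot be restricted to moments of bounded order. The second satisfies Popa's conditions, depends on a parameter $\rho\in[0,1]$, and converges strongly exactly when $\rho\le1/\sqrt2$.

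\section{Preliminaries}

Let $[N]=\{1,\dots,N\}$. For a permutation $\sigma$ of $[N]^2$ and an $N\times N$ matrix $A$, put $[A^\sigma]_{ij}=[A]_{\sigma(i,j)}$. Let $t(i,j)=(j,i)$, and call $\sigma$ \emph{symmetric} if it commutes with $t$. We write $\Tr$ for the trace, $\tr=N^{-1}\Tr$, $\|A\|$ for the operator norm, and
\[
\|A\|_2=\tr(A^*A)^{1/2},\qquad A^\circ=A-\tr(A)I .
\]
The expectation $E$ acts entrywise on random matrices.

\begin{defn}
A \emph{Wigner matrix} is a selfadjoint random matrix $W_N=N^{-1/2}[w_{ij}]$ such that the $w_{ij}$, $i\le j$, are independent and centered, $E|w_{ij}|^2=1$ for $i<j$, and $\sup_{N,i,j}E|w_{ij}|^k<\infty$ for every $k$. It is \emph{Gaussian}, and denoted by $G_N$, if $w_{ij}$ is standard complex Gaussian for $i<j$ and standard real Gaussian for $i=j$.
\end{defn}

Fix $M\ge2$ and $0\le M_1\le M$. For each $N$, let $\sigma_1,\dots,\sigma_M$ be permutations of $[N]^2$, of which the first $M_1$ are symmetric. Since $M_1=0$ is allowed, this is no restriction. The index $N$ is usually omitted, and all the results hold along subsequences as well.

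We use the alphabet $\Lambda=[M]\cup\{a^*:M_1<a\le M\}$, with $a^*=a$ for $a\le M_1$ and $a^{**}=a$. The letters $a$ and $a^*$ have \emph{color} $a$. Put $\sigma_{a^*}=t\sigma_at$ and
\[
X_\alpha=W_N^{\sigma_\alpha}\quad(\alpha\in\Lambda),\qquad\text{so that}\quad X_\alpha^*=X_{\alpha^*}.
\]
Let $\cP$ be the algebra of noncommutative polynomials in $(x_\alpha)_{\alpha\in\Lambda}$, with $x_\alpha^*=x_{\alpha^*}$. Let $\cP_a$ be the unital subalgebra generated by the letters of color $a$. The constant $1$ counts as a monomial. A sequence of colors is \emph{alternating} if its consecutive terms differ.

\begin{defn}\label{def:free}
The matrices $X_1,\dots,X_M$ are \emph{asymptotically free} if $E\tr(P_1\cdots P_n)\to0$ whenever $n\ge1$, the sequence $a_1,\dots,a_n$ is alternating, and
\begin{equation}\label{eq:P}
P_i=p_i(X)-E\tr(p_i(X))I,\qquad p_i\in\cP_{a_i}.
\end{equation}
They \emph{converge strongly} to a family $s$ in a $C^*$-probability space with state $\varphi$ if, almost surely, $\tr p(X)\to\varphi(p(s))$ and $\|p(X)\|\to\|p(s)\|$ for all $p\in\cP$.
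\end{defn}

If each $X_a$ has a limit $*$-distribution, asymptotic freeness is the same as convergence to a $*$-free family.

For a deterministic matrix $B$, define
\[
\eta_{\alpha\beta}(B)=E(X_\alpha BX_\beta),\qquad K_{\alpha\beta}=\eta_{\alpha\beta}(I).
\]
Then $\eta_{\alpha\beta}(B)^*=\eta_{\beta^*\alpha^*}(B^*)$ and
\begin{equation}\label{eq:dual}
\tr\big(\eta_{\alpha\beta}(B)B'\big)=\tr\big(B\,\eta_{\beta\alpha}(B')\big).
\end{equation}
In the Gaussian case these maps only involve counting:
\begin{equation}\label{eq:gauss}
[\eta_{\alpha\beta}(B)]_{ik}=\frac1N\sum_{(j,l):\ \sigma_\alpha(i,j)=t\sigma_\beta(l,k)}[B]_{jl}.
\end{equation}
In particular, for $W_N=G_N$ we have $\eta_{\alpha\alpha^*}(B)=\tr(B)I$ and
\[
[K_{\alpha\beta}]_{ik}=\frac{\mathfrak n_{\alpha\beta}(i,k)}{N},\qquad
\mathfrak n_{\alpha\beta}(i,k)=\#\{j:\sigma_\alpha(i,j)=t\sigma_\beta(j,k)\}.
\]

\begin{lemma}\label{lem:flat}
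There is a constant $C$, independent of $N$, such that $\|\eta_{\alpha\beta}(B)\|\le C\|B\|_2$ for all $\alpha$, $\beta$ and $B$.
\end{lemma}

\begin{proof}
Each of the independent variables $w_{ij}$, $i\le j$, enters at most two entries of $X_\alpha$. Hence
\begin{equation}\label{eq:cov}
E|\Tr(AX_\alpha)|^2\le CN^{-1}\Tr(A^*A)
\end{equation}
for all $A$. For unit vectors $\xi_1,\dots,\xi_4$, the Cauchy--Schwarz inequality gives
\[
|\xi_1^*\eta_{\alpha\beta}(\xi_2\xi_3^*)\xi_4|=\big|E\big((\xi_1^*X_\alpha\xi_2)(\xi_3^*X_\beta\xi_4)\big)\big|\le C/N.
\]
By the singular value decomposition, $\|\eta_{\alpha\beta}(B)\|\le C\tr|B|\le C\|B\|_2$.
\end{proof}

We now describe the comparison family; see \cite{NS} for the background. Let $\mathcal F$ be the full Fock space over the space $L^2$ of square integrable random variables, with vacuum $\Omega$ and creation operators $\ell(f)$. Put $s(f)=\ell(f)+\ell(\bar f)^*$. Define $N\times N$ matrices of operators by
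\[
[L_\alpha]_{ij}=\ell([X_\alpha]_{ij}),\qquad D_\alpha=L_{\alpha^*}^*,\qquad S_\alpha=L_\alpha+D_\alpha .
\]
Thus $[S_\alpha]_{ij}=s([X_\alpha]_{ij})$. Since $\ell(\bar f)^*\ell(g)=E(fg)$, we have
\begin{equation}\label{eq:DL}
D_\alpha BL_\beta=\eta_{\alpha\beta}(B).
\end{equation}
By Lemma \ref{lem:flat}, the operators $L_\alpha$, $D_\alpha$ and $S_\alpha$ are bounded uniformly in $N$.

Let $\mathcal M_N$ be the algebra of $N\times N$ matrices over the unital algebra generated by the $s(f)$. Let $\cE:\mathcal M_N\to M_N(\mathbb C)$ apply the vacuum state to each entry. Then $\tau=\tr\circ\,\cE$ is a trace, and we set $\|h\|_2=\tau(h^*h)^{1/2}$. Applying the entries to $\Omega$ identifies $\mathcal M_N$ with a dense subspace of $L^2(M_N(\mathbb C),\tr)\otimes\mathcal F$. The operators $L_\alpha$ and $D_\alpha$ act on this subspace from the left. We write the action as $L_\alpha[h]$ and $D_\alpha[h]$, so that $S_\alpha h=L_\alpha[h]+D_\alpha[h]$.

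In formulas taking place in $\mathcal M_N$, a polynomial $h\in\cP$ stands for $h(S)$. The symbol $\sum_{h=h'x_\gamma h''}$ means that $h$ is expanded into monomials and that we sum over all ways of selecting one letter of a monomial. The free Wick formula, applied entrywise, gives
\begin{align}
D_\alpha[Bh]&=\sum_{h=h'x_\gamma h''}\eta_{\alpha\gamma}\big(B\,\cE(h')\big)\,h'',\label{eq:D}\\
\cE(x_\alpha h)&=\cE(D_\alpha[h])=\sum_{h=h'x_\gamma h''}\eta_{\alpha\gamma}\big(\cE(h')\big)\,\cE(h'').\label{eq:rec}
\end{align}
In particular, $\cE$ vanishes on monomials of odd degree.

\begin{lemma}\label{lem:compare}
For every $p\in\cP$,
\begin{itemize}
\item[(i)] $\|E(p(X))-\cE(p(S))\|\to0$;
\item[(ii)] $\tr p(X)-\tau(p(S))\to0$ almost surely;
\item[(iii)] $\|p(X)\|-\|p(S)\|\to0$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p=x_{\alpha_1}\cdots x_{\alpha_m}$. The formula expressing moments through classical cumulants gives $E(p(X))=\sum_\pi T_\pi$, where $\pi$ runs over the partitions of $[m]$ and
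\[
[T_\pi]_{i_0i_m}=\sum_{i_1,\dots,i_{m-1}}\ \prod_{V\in\pi}\kappa\big([X_{\alpha_r}]_{i_{r-1}i_r}:r\in V\big).
\]
Each product is $O(N^{-m/2})$. It vanishes unless $\pi$ has no singletons and the entries in each block all come from the same variable $w_{ij}$. Call $(i_{r-1},i_r)$ the $r$-th \emph{step}. In a nonzero term, one step of a block leaves at most two possibilities for each other step of that block.

Fix $i_0$ and choose the steps from left to right. The first step of a block has at most $N$ values, so there are $O(N^{\#\pi})$ nonzero terms. If $\pi$ is not a pairing, then $\#\pi\le(m-1)/2$.

If $\pi$ is a crossing pairing, we gain a factor $N$ by changing the order, as in \cite{Popa}. Let $r_1<r_2<r_3<r_4$ with $\{r_1,r_3\},\{r_2,r_4\}\in\pi$, and choose the steps in the order
\[
1,\dots,r_2-1,\quad r_3,r_3-1,\dots,r_2,\quad r_3+1,\dots,m.
\]
Step $r_3$ lies in a block already visited, and every other step has a known endpoint when it is reached. Step $r_2$ is the first one visited in its block, and both its endpoints are known. So there are $O(N^{m/2-1})$ nonzero terms.

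Thus, unless $\pi$ is a noncrossing pairing, the absolute row sums of $T_\pi$ are $O(N^{-1/2})$. The same holds for the column sums, so $\|T_\pi\|=O(N^{-1/2})$. The terms given by noncrossing pairings add up to $\cE(p(S))$ by the free Wick formula.

(ii) Expand the variance of $\tr p(X)$ in the same way. We obtain $N^{-2}$ times a sum over two closed paths with $m$ steps each, and over partitions $\pi$ of the $2m$ steps in which some block meets both paths. After rotating the paths, this block contains the last step of the first path and the first step of the second. Choose the starting point of the first path and then all steps in order. This gives $O(N^{1+\#\pi})$ nonzero terms. If $\pi$ is a pairing, the last step of the first path opens its block and is already determined, so there are only $O(N^{\#\pi})$. In both cases there are $O(N^m)$ terms of size $O(N^{-m})$. The variance is therefore $O(N^{-2})$, and (ii) follows from (i) and the Borel--Cantelli lemma.

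(iii) We use the following combination of \cite[Theorem 2.6]{BH} and \cite[Theorem 2.2]{BCSH}. Let $Y=Y_0+\sum_{i\ge1} Y_i$ be a finite sum of selfadjoint $d\times d$ matrices, with $Y_0$ deterministic and the other $Y_i$ independent, centered and of norm at most $R$. Let $\varsigma^2=\|E(Y-Y_0)^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $Y$. Let $Y_{\rm free}$ have entries $[Y_0]_{ij}+s([Y-Y_0]_{ij})$. Then, for $\lambda\ge0$, with probability at least $1-(d+1)e^{-\lambda}$, the Hausdorff distance between the spectra of $Y$ and $Y_{\rm free}$ is at most a universal constant times
\[
(v\varsigma)^{1/2}(\log d)^{3/4}+v\lambda^{1/2}+R^{1/3}\varsigma^{2/3}\lambda^{2/3}+R\lambda .
\]

Truncate the $w_{ij}$ at $N^{1/10}$ and center them again. By the moment assumption and the Borel--Cantelli lemma, this almost surely changes the entries of $W_N$ by $O(N^{-2})$, uniformly. It also changes them by $O(N^{-2})$ in $L^2$. Since $\|s(f)\|\le2\|f\|_{L^2}$, both $X_\alpha$ and $S_\alpha$ change by $O(N^{-1})$ in norm. For the truncated matrices, take
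\[
Y=b_0\otimes I+\sum_\alpha b_\alpha\otimes X_\alpha,\qquad b_0^*=b_0,\quad b_\alpha^*=b_{\alpha^*},
\]
with fixed matrix coefficients, and group the terms according to the variables $w_{ij}$. Then $R=O(N^{-2/5})$, while \eqref{eq:cov} and Lemma \ref{lem:flat} give $v=O(N^{-1/2})$ and $\varsigma=O(1)$. With $\lambda=(\log N)^2$, we see that the Hausdorff distance tends to $0$ almost surely. Almost surely, this holds for all coefficients with entries in $\mathbb Q+i\mathbb Q$ at once. The $X_\alpha$ are then bounded, so it holds for all coefficients, and also for the untruncated matrices.

Fix an outcome in this event and a free ultrafilter $\omega$. In the $C^*$-algebraic ultraproducts along $\omega$, every selfadjoint linear expression as above has the same spectrum for $X$ and for $S$. By the linearization theorem \cite[Section 2]{HT}, two families with this property give the same norm to every polynomial. So $\lim_\omega\|p(X)\|=\lim_\omega\|p(S)\|$ for every $\omega$, which proves (iii).
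\end{proof}

For sequences in $\mathcal M_N$, including sequences of scalars or of deterministic matrices, write $h\approx h'$ if $\|h-h'\|_2\to0$. This relation is preserved by $\cE$, $\tau$, $\eta_{\alpha\beta}$ and $D_\alpha[\,\cdot\,]$, and by multiplication with sequences bounded in operator norm.

\section{Main results}

We begin with semicircular limits. Let $NC_2(m)$ be the set of noncrossing pairings of $[m]$.

\begin{thm}\label{thm:semi}
Let $W_N$ be a Wigner matrix and let $c_{\alpha\beta}\in\mathbb C$ for $\alpha,\beta\in\Lambda$. The following are equivalent.
\begin{itemize}
\item[(a)] For all $m$ and all $\alpha_1,\dots,\alpha_m$,
\[
\lim_{N\to\infty}E\tr(X_{\alpha_1}\cdots X_{\alpha_m})=\sum_{\pi\in NC_2(m)}\ \prod_{\{r<r'\}\in\pi}c_{\alpha_r\alpha_{r'}}.
\]
\item[(b)] The same formula holds for $m=2$ and $m=4$.
\item[(c)] $\|K_{\alpha\beta}-c_{\alpha\beta}I\|_2\to0$ for all $\alpha,\beta$.
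\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:compare} we may compute moments with $S$ and $\tau$. Assume (b). Then $\tr K_{\alpha\beta}\to c_{\alpha\beta}$. By \eqref{eq:rec} and \eqref{eq:dual},
\[
\tau(S_\alpha S_\beta S_{\beta^*}S_{\alpha^*})=\|K_{\alpha\beta}\|_2^2+\tr(K_{\alpha^*\alpha}K_{\beta\beta^*}).
\]
Subtracting the limit prescribed by (b), we obtain
\[
\|K_{\alpha\beta}^\circ\|_2^2+\tr(K_{\alpha^*\alpha}^\circ K_{\beta\beta^*}^\circ)\to0.
\]
For $\beta=\alpha^*$ both terms are squared norms, so $K_{\alpha\alpha^*}^\circ\approx0$ for all $\alpha$. The second term therefore always tends to $0$, and (c) follows.

If (c) holds, \eqref{eq:rec} and induction on $m$ show that $\cE(x_{\alpha_1}\cdots x_{\alpha_m})$ is $\approx$ the sum in (a) times $I$. Finally, (a) contains (b).
\end{proof}

\begin{cor}\label{cor:count}
The matrices $G_N^{\sigma_1},\dots,G_N^{\sigma_M}$ converge in $*$-distribution to a free family of $M_1$ semicircular and $M-M_1$ circular elements of variance $1$ if and only if
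\begin{equation}\label{eq:q}
\sum_{i,k=1}^N\mathfrak n_{\alpha\beta}(i,k)^2=o(N^3)\qquad\text{whenever }\beta\ne\alpha^*.
\end{equation}
\end{cor}

\begin{proof}
Take $c_{\alpha\beta}=\delta_{\alpha^*\beta}$. We have $K_{\alpha\alpha^*}=I$, and the sum in \eqref{eq:q} equals $N^3\|K_{\alpha\beta}\|_2^2$.
\end{proof}

In this notation, the two conditions of \cite[Theorem 3.2]{Popa} say that
\begin{equation}\label{eq:popa}
\sum_{i,k=1}^N\mathfrak n_{\alpha\beta}(i,k)=o(N^2)\qquad\text{whenever }\beta\ne\alpha^*.
\end{equation}
This implies \eqref{eq:q}, because $\mathfrak n_{\alpha\beta}\le N$. The converse fails. For the identity and Popa's example $(i,j)\mapsto(i+j\bmod N,\,j)$, one of the functions $\mathfrak n_{\alpha\beta}$ is identically $1$, while all the sums in \eqref{eq:q} are at most $N^2$.

A permuted Gaussian matrix need not be asymptotically semicircular or circular. The next theorem covers all cases.

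\begin{thm}\label{thm:free}
Let $W_N$ be Gaussian and let $\sigma_1,\dots,\sigma_M$ be arbitrary. The following are equivalent.
\begin{itemize}
\item[(a)] $X_1,\dots,X_M$ are asymptotically free.
\item[(b)] For every alternating sequence $a_1,\dots,a_n$ and all $P_i$ as in \eqref{eq:P},
\[
\|E(P_1\cdots P_n)-E(P_1)\cdots E(P_n)\|_2\to0.
\]
\item[(c)] For every $n\ge0$, every alternating sequence $a_0,\dots,a_{n+1}$, all letters $\alpha$ of color $a_0$ and $\beta$ of color $a_{n+1}$, and all monomials $u_i\in\cP_{a_i}$, the matrices $B_i=E(u_i(X))$ satisfy
\[
\big\|\eta_{\alpha\beta}\big(B_0B_1^\circ\cdots B_n^\circ B_{n+1}\big)\big\|_2\to0.
\]
\end{itemize}
The same holds for every Wigner matrix such that
\begin{equation}\label{eq:norm}
\|K_{\alpha\alpha^*}-I\|_2\to0\qquad\text{for all }\alpha\in\Lambda.
\end{equation}
\end{thm}

Each $B_i$ depends on a single permutation. Up to an error that vanishes in norm, it is computed from \eqref{eq:gauss} and \eqref{eq:rec}, so (c) is a purely combinatorial condition.

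Assumption \eqref{eq:norm} holds for all permutations if $E(w_{ij}^2)=0$ for $i<j$. Indeed, distinct entries of $W_N$ are then orthogonal, so $K_{\alpha\alpha^*}$ is diagonal. Its $i$-th entry is $1+O(d_i/N)$, where $d_i$ counts the diagonal entries of $W_N$ in row $i$ of $X_\alpha$, and $\sum_id_i=N$.

\begin{proof}
We assume only \eqref{eq:norm}. The moments of $S$ are bounded, and each of (a), (b), (c) can be tested on subsequences. We may therefore suppose that $\varphi(p)=\lim_N\tau(p)$ exists for all $p\in\cP$. By Lemma \ref{lem:compare}, we may replace $X$ and $E$ by $S$ and $\cE$, and center with $\varphi$. Condition (a) then says that $\cP_1,\dots,\cP_M$ are free with respect to $\varphi$.

A \emph{reduced product} is a product $z=p_1\cdots p_n$ with $p_i\in\cP_{a_i}$ nonzero, $\varphi(p_i)=0$, and $a_1,\dots,a_n$ alternating. Let $\cZ(a,b)$ be the set of those for which $a,a_1,\dots,a_n,b$ is alternating. It contains the empty product $1$ exactly when $a\ne b$. Put
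\[
\cY(a)=\{zv:\ b\in[M],\ z\in\cZ(a,b),\ v\in\cP_b\}.
\]
A \emph{triple of type $(a,b)$} is a triple $(u,z,v)$ in which $u\in\cP_a$ and $v\in\cP_b$ are monomials and $z\in\cZ(a,b)$. Call it \emph{null} if
\[
\eta_{\alpha\beta}\big(\cE(uzv)\big)\approx0\quad\text{for all letters $\alpha$ of color $a$ and $\beta$ of color $b$.}
\]
We shall prove that each of (a), (b), (c) holds if and only if all triples are null.

Let $\alpha$ have color $a$, let $u\in\cP_a$ be a monomial, and let $h\in\cY(a)$. By \eqref{eq:D},
\begin{gather}
D_\alpha[uh]=D_\alpha[u]\,h+\cR_\alpha(u,h),\qquad
\cR_\alpha(u,h)=\sum_{h=h'x_\gamma h''}\eta_{\alpha\gamma}\big(\cE(uh')\big)h'',\label{eq:R}\\
\cE(x_\alpha uh)=\sum_{u=u'x_\gamma u''}\eta_{\alpha\gamma}\big(\cE(u')\big)\cE(u''h)+\cE\big(\cR_\alpha(u,h)\big).\label{eq:ER}
\end{gather}
In $\cR_\alpha(u,h)$, we expand only the factor of $h$ containing the selected letter. Then each $h'$ has the form $\tilde z\tilde v$, where $(u,\tilde z,\tilde v)$ is a triple whose second color is that of $\gamma$, and $\deg h'<\deg h$.

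\smallskip
\emph{Step 1: factorization.} Let $u\in\cP_a$ be a monomial and $h\in\cY(a)$. Suppose that every triple $(\tilde u,\tilde z,\tilde v)$ with $\deg\tilde u<\deg u$ and $\deg(\tilde u\tilde z\tilde v)<\deg(uh)$ is null. Then
\begin{equation}\label{eq:fact}
\cE(uh)\approx\cE(u)\cE(h).
\end{equation}
This follows by induction on $\deg u$. Write $u=x_\alpha u_1$ and apply \eqref{eq:ER} with $u_1$ in place of $u$. The remainder is $\approx0$ by assumption, and the sum is $\approx\cE(u)\cE(h)$ by the induction hypothesis and \eqref{eq:rec}.

Consider now a triple $(u,p_1\cdots p_n,v)$, and suppose that all triples of smaller total degree are null. Repeated use of \eqref{eq:fact} gives
\begin{equation}\label{eq:full}
\cE(up_1\cdots p_nv)\approx\cE(u)\cE(p_1)\cdots\cE(p_n)\cE(v).
\end{equation}

\smallskip
\emph{Step 2: conditions \textup{(b)} and \textup{(c)}.} If all triples are null, \eqref{eq:fact} and \eqref{eq:full} give (b) and (c). If (c) holds, then all triples are null, by \eqref{eq:full} and induction on the total degree.

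Suppose that (b) holds. Splitting each factor into its centered and scalar parts gives \eqref{eq:fact} for all $u$ and $h$. Then \eqref{eq:ER} gives $\cE(\cR_\alpha(u,h))\approx0$. Given a triple $(u,z,v)$, take $h=zvx_\beta$ and argue by induction on $\deg(zv)$. Every term of $\cR_\alpha(u,h)$ is $\approx0$, except possibly the one that selects the last letter. That term is $\eta_{\alpha\beta}(\cE(uzv))$, so the triple is null.

\smallskip
\emph{Step 3: if all triples are null, then \textup{(a)} holds.} By \eqref{eq:dual} and \eqref{eq:norm}, $\tr\eta_{\alpha\alpha^*}(B)\approx\tr B$ for bounded $B$. Hence $\varphi(uzv)=0$ for every triple of type $(a,a)$. A reduced product $p_1\cdots p_n$ with $n\ge2$ is a linear combination of such products $uzv$, with $a=a_1$. To see this, expand $p_1$ into monomials, and expand $p_n$ as well if $a_n=a_1$. So $\varphi$ vanishes on nonempty reduced products, which is (a).

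\smallskip
\emph{Step 4: if \textup{(a)} holds, then all triples are null.} We use induction on $k=\deg u$. Suppose that all triples whose first entry has degree less than $k$ are null. By Step 1, and since $\cE$ vanishes in odd degree,
\begin{equation}\label{eq:odd}
\cE(u_1h)\approx0\quad\text{if $h\in\cY(a)$ and $u_1\in\cP_a$ is a monomial of odd degree $\le k$.}
\end{equation}
This settles the case of odd $k$.

Let $k$ be even and fix a monomial $u\in\cP_a$ of degree $k$. We use a second induction, on $\deg(zv)$. Fix a triple $(u,z,v)$ of type $(a,b)$ and letters $\alpha,\beta$ of colors $a,b$. Put
\[
F=\eta_{\alpha\beta}\big(\cE(uzv)\big),\qquad g=z\big(vx_\beta-\varphi(vx_\beta)\big).
\]
Then $g$ is a reduced product whose first color is not $a$. We shall obtain $F\approx0$ by computing $\|x_\alpha ug\|_2$ in two ways.

Let $e=D_\alpha[u]$ and $f=D_{\alpha^*}[e]$. By \eqref{eq:D}, these are finite sums
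\[
e=\sum_jA_ju_j,\qquad f=\sum_l\eta_{\alpha^*\gamma_l}(A_l')\,v_l .
\]
Here $A_j,A_l'$ are bounded deterministic matrices, the $\gamma_l$ have color $a$, and $u_j,v_l\in\cP_a$ are monomials of degree less than $k$. All the $u_j$ have odd degree. (For $k=0$ both sums are empty.) By \eqref{eq:R} and the second induction hypothesis,
\begin{equation}\label{eq:s1}
D_\alpha[ug]\approx eg+F.
\end{equation}
By \eqref{eq:odd}, we have $\cE(eg)\approx0$, and $\cE(u_jg')\approx0$ for each term of $\sum_{g=g'x_\gamma g''}$. So \eqref{eq:D} gives $D_{\alpha^*}[eg]\approx fg$. Since $D_{\alpha^*}[F]=0$, we conclude that
\begin{equation}\label{eq:s2}
\tau(F^*eg)\approx0,\qquad D_{\alpha^*}\big[D_\alpha[ug]\big]\approx fg.
\end{equation}

For any sequence $h$ bounded in norm, expand $S_\alpha h=L_\alpha[h]+D_\alpha[h]$. Using $L_\alpha^*=D_{\alpha^*}$, \eqref{eq:DL} and \eqref{eq:norm}, we get
\[
\|S_\alpha h\|_2^2\approx\|h\|_2^2+\|D_\alpha[h]\|_2^2+2\operatorname{Re}\tau\big(h^*D_{\alpha^*}[D_\alpha[h]]\big).
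\]
Apply this to $h=u$ and to $h=ug$, and put $q=u^*u+e^*e+u^*f+f^*u$. By \eqref{eq:s1} and \eqref{eq:s2},
\begin{equation}\label{eq:two}
\|x_\alpha u\|_2^2\approx\tau(q),\qquad \|x_\alpha ug\|_2^2\approx\tau(q\,gg^*)+\|F\|_2^2 .
\end{equation}

We claim that $\tau(qy)\approx0$ for every $y\in\cZ(a,a)$. First, $\tau(u^*uy)\approx0$ by freeness. Next,
\[
\tau(e^*ey)=\sum_{i,j}\tr\big(A_i^*A_j\,\cE(u_jyu_i^*)\big)\approx0
\]
by \eqref{eq:odd}, because $yu_i^*\in\cY(a)$. Finally, \eqref{eq:dual} gives
\[
\tau(u^*fy)=\sum_l\tr\big(A_l'\,\eta_{\gamma_l\alpha^*}(\cE(v_lyu^*))\big)\approx0,
\]
because $(v_l,y,u^*)$ is null by the first induction hypothesis. The remaining term $\tau(f^*uy)$ is the complex conjugate of $\tau(u^*fy^*)$. This proves the claim.

Write the reduced product $g$ as $g_1\cdots g_r$. In $gg^*$, center $g_rg_r^*$, then $g_{r-1}g_{r-1}^*$, and so on. This expresses $gg^*$ as the scalar $\lambda=\prod_i\varphi(g_ig_i^*)$ plus a linear combination of elements of $\cZ(a,a)$. The claim and \eqref{eq:two} now give
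\[
\|x_\alpha ug\|_2^2\approx\lambda\|x_\alpha u\|_2^2+\|F\|_2^2.
\]
On the other hand, the same decomposition of $gg^*$ and freeness give
\[
\|x_\alpha ug\|_2^2=\tau(u^*x_\alpha^*x_\alpha u\,gg^*)\approx\lambda\|x_\alpha u\|_2^2.
\]
Hence $F\approx0$, which completes both inductions.
\end{proof}

For a Gaussian matrix and one permutation of it, the criterion is simpler.

\begin{cor}\label{cor:pair}
For any sequence of permutations $\sigma_N$, the matrices $G_N$ and $G_N^{\sigma_N}$ are asymptotically free if and only if $\|E(G_NU_N)\|_2\to0$ for every monomial $U_N$ in $G_N^{\sigma_N}$ and its adjoint.
\end{cor}

\begin{proof}
Take $X_1=G_N$, $X_2=G_N^{\sigma_N}$ and $M_1=1$. Then $\eta_{11}(B)=\tr(B)I$, and $\cE(u)$ is scalar for $u\in\cP_1$. So condition (c) of Theorem \ref{thm:free} is automatic for $n\ge1$. For $n=0$ it says, up to taking adjoints, that
\begin{equation}\label{eq:pair}
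\eta_{1\beta}(\cE(u))\approx0\qquad\text{for all }u\in\cP_2\text{ and }\beta\in\{2,2^*\}.
\end{equation}
By \eqref{eq:rec} and induction on the degree, \eqref{eq:pair} is equivalent to $\cE(x_1u)\approx0$ for all $u\in\cP_2$.
\end{proof}

We turn to strong convergence. Let $\ell_\alpha$, $\alpha\in\Lambda$, be the standard creation operators on the full Fock space over $\mathbb C^\Lambda$, and put $s_\alpha=\ell_\alpha+\ell_{\alpha^*}^*$. Then $s_1,\dots,s_M$ is a free family of $M_1$ semicircular and $M-M_1$ circular elements of variance $1$. The vacuum state is a faithful trace on the $C^*$-algebra it generates.

The next lemma identifies the threshold. The passage from the growth of matrix coefficients to norm bounds follows the ideas of Haagerup \cite{H} and of Cowling, Haagerup and Howe \cite{CHH}.

\begin{lemma}\label{lem:temper}
Let $L_\alpha$ and $\Delta_{\alpha\beta}$ be bounded operators on a Hilbert space $\cH$ such that, for all $\alpha,\beta,\gamma\in\Lambda$,
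\[
L_{\alpha^*}^*L_\beta=\delta_{\alpha^*\beta}+\Delta_{\alpha\beta},\qquad \Delta_{\alpha\beta}L_\gamma=0.
\]
Put $y_\alpha=L_\alpha+L_{\alpha^*}^*$ and $T=\sum_{\alpha,\beta}\Delta_{\alpha\beta}\otimes\overline{\Delta_{\alpha\beta}}$, acting on $\cH\otimes\overline{\cH}$. Then $\|p(y)\|\le\|p(s)\|$ for all $p\in\cP$ if and only if $\|T\|\le1$.
\end{lemma}

\begin{proof}
For words $\nu$ in the alphabet $\Lambda$, define the Wick polynomials by
\[
U_\emptyset=1,\qquad U_\alpha=x_\alpha,\qquad U_{\alpha\beta\nu}=x_\alpha U_{\beta\nu}-\delta_{\alpha^*\beta}U_\nu .
\]
They form a basis of $\cP$. Suppose that $V_\alpha$ are isometries with orthogonal ranges, and let $\tilde s_\alpha=V_\alpha+V_{\alpha^*}^*$. By induction,
\[
U_{\alpha_1\cdots\alpha_n}(\tilde s)=\sum_{k=0}^nV_{\alpha_1}\cdots V_{\alpha_k}V_{\alpha_{k+1}^*}^*\cdots V_{\alpha_n^*}^* .
\]
In a linear combination of these identities, the part with a given $k$ has norm at most the Hilbert--Schmidt norm of its coefficient matrix. This gives Bo\.zejko's inequality \cite{B}:
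\begin{equation}\label{eq:boz}
\Big\|\sum_{|\nu|=n}c_\nu U_\nu(\tilde s)\Big\|\le(n+1)\Big(\sum_{|\nu|=n}|c_\nu|^2\Big)^{1/2}.
\end{equation}
For $\tilde s=s$, the vectors $U_\nu(s)\Omega$ are orthonormal. So
\begin{equation}\label{eq:l2}
\sum_\nu|c_\nu|^2\le\|q(s)\|^2\qquad\text{for }q=\sum_\nu c_\nu U_\nu .
\end{equation}

Since $\Delta_{\alpha\beta}^*=\Delta_{\beta^*\alpha^*}$, the operator $T$ is selfadjoint. Let $\cH_0$ be the closed span of the ranges of the $\Delta_{\alpha\beta}$. The $\Delta_{\alpha\beta}$ vanish on $\cH_0^\perp$, and the $L_\gamma^*$ vanish on $\cH_0$. For a word of even length put
\[
\Delta_{\alpha_1\cdots\alpha_{2n}}=\Delta_{\alpha_1\alpha_2}\Delta_{\alpha_3\alpha_4}\cdots\Delta_{\alpha_{2n-1}\alpha_{2n}},\qquad\Delta_\emptyset=1,
\]
and put $\Delta_\nu=0$ for $\nu$ of odd length. We claim that
\begin{equation}\label{eq:U}
U_{\alpha\nu}(y)\xi=L_\alpha U_\nu(y)\xi+\Delta_{\alpha\nu}\xi\qquad(\xi\in\cH_0).
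\end{equation}
This is clear for $\nu=\emptyset$. Assuming it for shorter words, we have
\begin{align*}
U_{\alpha\beta\nu}(y)\xi
&=L_\alpha U_{\beta\nu}(y)\xi+L_{\alpha^*}^*\big(L_\beta U_\nu(y)\xi+\Delta_{\beta\nu}\xi\big)-\delta_{\alpha^*\beta}U_\nu(y)\xi\\
&=L_\alpha U_{\beta\nu}(y)\xi+\Delta_{\alpha\beta}U_\nu(y)\xi .
\end{align*}
The last term equals $\Delta_{\alpha\beta}\Delta_\nu\xi$, because $\Delta_{\alpha\beta}L_\gamma=0$. This proves \eqref{eq:U}. In particular,
\begin{equation}\label{eq:coef}
\langle U_\nu(y)\xi,\zeta\rangle=\langle\Delta_\nu\xi,\zeta\rangle\quad(\xi,\zeta\in\cH_0),\qquad
T^n=\sum_{|\nu|=2n}\Delta_\nu\otimes\overline{\Delta_\nu}.
\end{equation}

Suppose that $\|p(y)\|\le\|p(s)\|$ for all $p$. By \eqref{eq:boz}, \eqref{eq:coef} and duality in $\ell^2$,
\[
\sum_{|\nu|=2n}|\langle\Delta_\nu\xi,\zeta\rangle|^2\le(2n+1)^2\|\xi\|^2\|\zeta\|^2\qquad(\xi,\zeta\in\cH_0).
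\]
The Cauchy--Schwarz inequality then gives $\langle T^nZ,Z\rangle=O(n^2)$ for every $Z$ in the algebraic tensor product of $\cH_0$ and $\overline{\cH_0}$. So the spectral measure of $T$ at $Z$ is supported in $[-1,1]$. These vectors are dense in $\cH_0\otimes\overline{\cH_0}$, and $T$ vanishes on its orthogonal complement. Hence $\|T\|\le1$.

Conversely, suppose that $\|T\|\le1$. For a unit vector $\xi\in\cH_0$, \eqref{eq:coef} gives $\sum_{|\nu|=m}|\langle U_\nu(y)\xi,\xi\rangle|^2\le1$ for every $m$. Together with \eqref{eq:l2}, this yields
\begin{equation}\label{eq:poly}
|\langle q(y)\xi,\xi\rangle|\le(1+\deg q)^2\|q(s)\|\qquad(q\in\cP).
\end{equation}
Let $\cK$ be the closed span of the vectors $h(y)\xi$, with $h\in\cP$ and $\xi\in\cH_0$. It is invariant under the $y_\alpha$ and, by \eqref{eq:U}, under the $L_\alpha$. So it reduces the $L_\alpha$. On $\cK^\perp$ the $\Delta_{\alpha\beta}$ vanish, and the $L_\alpha$ are isometries with orthogonal ranges. By \eqref{eq:boz} and \eqref{eq:l2}, inequality \eqref{eq:poly} therefore holds for unit vectors $\xi\in\cK^\perp$ as well.

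Apply \eqref{eq:poly} to $q=h^*(p^*p)^nh$, take $n$-th roots, and let $n\to\infty$. It follows that the spectral measure of $p(y)^*p(y)$ at $h(y)\xi$ is supported in $[0,\|p(s)\|^2]$, for all $h\in\cP$ and all $\xi\in\cH_0\cup\cK^\perp$. These vectors span a dense subspace of $\cH$, so $\|p(y)\|\le\|p(s)\|$.
\end{proof}

Returning to the random matrices, put $\Delta_{\alpha\beta}=K_{\alpha\beta}-\delta_{\alpha^*\beta}I$ and define
\begin{gather*}
\theta_{N,r}=\max\Big\{\Big|\sum_{\alpha,\beta}\Tr\big(\Delta_{\alpha\beta}Z\Delta_{\alpha\beta}^*Z^*\big)\Big|:\ \operatorname{rank}Z\le r,\ \Tr(Z^*Z)=1\Big\},\\
\theta=\sup_{r\ge1}\ \limsup_{N\to\infty}\theta_{N,r}.
\end{gather*}

\begin{thm}\label{thm:strong}
Let $W_N$ be a Wigner matrix. The matrices $X_1,\dots,X_M$ converge strongly to the free family $s_1,\dots,s_M$ if and only if
\[
\|\Delta_{\alpha\beta}\|_2\to0\quad\text{for all }\alpha,\beta,\qquad\text{and}\qquad\theta\le1.
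\]
If the first condition holds and $\theta>1$, there is $p\in\cP$ such that $\limsup_N\|p(X)\|>\|p(s)\|$ almost surely.
\end{thm}

\begin{proof}
By Theorem \ref{thm:semi} and Lemma \ref{lem:compare}, the first condition is equivalent to the almost sure convergence of the traces. Assume that it holds. Convergence of moments and faithfulness of the limiting trace give $\liminf_N\|p(S)\|\ge\|p(s)\|$ for all $p$. By Lemma \ref{lem:compare}(iii), it remains to show that $\theta\le1$ if and only if $\limsup_N\|p(S)\|\le\|p(s)\|$ for all $p$.

Fix a free ultrafilter $\omega$. The bounded sequences $L_\alpha$ and $\Delta_{\alpha\beta}$ define operators on the Hilbert space ultraproduct $\prod_\omega(\mathbb C^N\otimes\mathcal F)$. They satisfy the first relation of Lemma \ref{lem:temper} by \eqref{eq:DL}. They satisfy the second because, by Lemma \ref{lem:flat},
\[
\|\Delta_{\alpha\beta}L_\gamma\|^2=\|\eta_{\gamma^*\gamma}(\Delta_{\alpha\beta}^*\Delta_{\alpha\beta})\|\le C\|\Delta_{\alpha\beta}\|\,\|\Delta_{\alpha\beta}\|_2\to0.
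\]
Let $T_\omega$ be the corresponding operator $T$. By the lemma, $\lim_\omega\|p(S)\|\le\|p(s)\|$ for all $p$ if and only if $\|T_\omega\|\le1$.

The norm of $T_\omega$ is a minimal tensor norm. It can be computed in any faithful representation of the $C^*$-algebra generated by the $\Delta_{\alpha\beta}$. The action on $\prod_\omega\mathbb C^N$ is one, since in both representations the norm of a polynomial is the ultralimit of the matrix norms. There $T_\omega$ is the selfadjoint map $Z\mapsto\sum\Delta_{\alpha\beta}Z\Delta_{\alpha\beta}^*$ on Hilbert--Schmidt operators. Its norm is the supremum of $|\langle T_\omega Z,Z\rangle|$ over finite rank $Z$ of Hilbert--Schmidt norm $1$.

The operators of rank at most $r$ on $\prod_\omega\mathbb C^N$ are exactly the ultraproducts of bounded sequences of matrices of rank at most $r$, and their Hilbert--Schmidt inner products pass to the limit. Hence $\|T_\omega\|=\sup_r\lim_\omega\theta_{N,r}$. Taking the supremum over $\omega$ gives $\sup_\omega\|T_\omega\|=\theta$, and the theorem follows.
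\end{proof}

Note that $\theta\le\limsup_N\sum_{\alpha,\beta}\|\Delta_{\alpha\beta}\|^2$. This suffices for the partial transpose and the mixing map, whose asymptotic freeness was proved in \cite{Popa}. For $N=n^2$, identify $[N]^2$ with $[n]^4$, and put
\[
\Gamma(a,b,c,d)=(a,d,c,b),\qquad \mu(a,b,c,d)=(a,c,b,d).
\]

\begin{cor}
As $n\to\infty$, the matrices $G_{n^2}$, $G_{n^2}^{\Gamma}$ and $G_{n^2}^{\mu}$ converge strongly to a free family of two semicircular elements and one circular element.
\end{cor}

\begin{proof}
The permutation $\Gamma$ is symmetric, and $t\mu t(a,b,c,d)=(d,b,c,a)$. The identity, $\Gamma$, $\mu$ and $t\mu t$ place the coordinates $(c,d)$ in the positions $(3,4)$, $(3,2)$, $(2,4)$ and $(3,1)$, which are distinct. Fix $i=(a,b)$ and $\beta\ne\alpha^*$, and write $j=(c,d)$. The equation $\sigma_\alpha(i,j)=t\sigma_\beta(j,k)=\sigma_{\beta^*}(k,j)$ forces $c$ or $d$ to equal a specified other coordinate among $a,b,c,d$. So at most $n$ values of $j$ are possible, and each determines $k$. The row sums of $K_{\alpha\beta}$ are thus at most $1/n$. The same bound holds for its adjoint $K_{\beta^*\alpha^*}$, so $\|K_{\alpha\beta}\|\le1/n$. Since $K_{\alpha\alpha^*}=I$, Theorem \ref{thm:strong} applies with $\theta=0$.
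\end{proof}

\section{Remarks}

Theorem \ref{thm:semi} needs only moments of order four, whereas Theorem \ref{thm:free} involves monomials of every degree. The first remark shows that this is unavoidable, even for two matrices.

\begin{remark}
For every $k\ge1$ there are sequences of permutations $\sigma_N$ and $\sigma_N'$ with the following properties. The pairs $(G_N,G_N^{\sigma_N})$ and $(G_N,G_N^{\sigma_N'})$ have limit $*$-distributions with the same marginals and the same moments of order less than $k$. The second pair is asymptotically free, and the first is not.
\end{remark}

\begin{proof}
Let $N=2n$; for odd $N$, add a $1\times1$ identity block to the matrices below. Let $J$ be the $n\times n$ cyclic shift. For an integer $m\ge1$, put
\[
P=J\oplus J^{-m},\qquad Q=J^{-1}\oplus J^{m+1},\qquad R=PQ=I\oplus J.
\]
The matrix $X_2=PG_NQ$ is obtained by permuting the entries of $X_1=G_N$. We take $m=k$ for $\sigma_N$, and $m=\lfloor\sqrt n\rfloor$ for $\sigma_N'$. From $E(G_NBG_N)=\tr(B)I$ we obtain
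\begin{gather*}
\eta_{22}(B)=\tr(BR)R,\qquad \eta_{2^*2^*}(B)=\tr(BR^{-1})R^{-1},\qquad \eta_{22^*}(B)=\eta_{2^*2}(B)=\tr(B)I,\\
\eta_{12}(B)=\tr(BP)Q,\qquad \eta_{12^*}(B)=\tr(BR^{-1}P)P^{-1}.
\end{gather*}
By \eqref{eq:rec}, for each monomial $u\in\cP_2$ the matrix $\cE(u)$ is a Laurent polynomial in $R$ of bounded degree, with bounded nonnegative coefficients. It does not depend on $m$, so the marginals agree.

If $m=\lfloor\sqrt n\rfloor$, then $\tr(R^jP)\to0$ for each fixed $j\in\mathbb Z$. Condition \eqref{eq:pair} holds, and the pair is asymptotically free. If $m=k$, then $\tr(R^kP)\to1/2$. Moreover, $\cE(x_2^{2k})$ contains the term $(\tr R)^kR^k$, and $\tr R\to1/2$. All coefficients and traces involved are nonnegative. So $\|\eta_{12}(\cE(x_2^{2k}))\|_2$ does not tend to $0$, and \eqref{eq:pair} fails.

Finally, $P$ and $Q$ commute. By \eqref{eq:rec}, a moment of order $d$ is a fixed polynomial in the traces of
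\[
P^iQ^j=J^{i-j}\oplus J^{j+m(j-i)},\qquad |i|,|j|\le d.
\]
These traces converge for both choices of $m$. If $d<k$, the limit is $\frac12\delta_{ij}+\frac12\delta_{i0}\delta_{j0}$ in both cases.
\end{proof}

The second remark shows that the threshold of Theorem \ref{thm:strong} is crossed within the class of permutations considered in \cite{Popa}. It is enough to modify the transpose in one row and one column.

\begin{remark}
Let $0\le\rho\le1$. Let $\sigma_N$ fix the positions $(1,j)$ and $(j,1)$ for $j\le\rho N$, and agree with $t$ elsewhere. Then the pair $(G_N,G_N^{\sigma_N})$ satisfies \eqref{eq:popa}, and so converges in distribution to a free semicircular pair, for every $\rho$. It converges strongly if and only if $\rho\le1/\sqrt2$.
\end{remark}

\begin{proof}
The permutation $\sigma_N$ is symmetric, so we take $M=M_1=2$ and have
\[
\mathfrak n_{12}(i,k)=\#\{j:(i,j)=\sigma_N(k,j)\}=\delta_{ik}\,\#\{j:\sigma_N(k,j)=(k,j)\}.
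\]
The last count is $\rho N+O(1)$ for $k=1$ and at most $2$ for $k\ne1$. So the sums in \eqref{eq:popa} are $O(N)$. Furthermore, $\Delta_{11}=\Delta_{22}=0$, and $\Delta_{12}=\Delta_{21}$ differs by $O(1/N)$ in norm from $\rho$ times the projection onto the first basis vector. Hence $\theta=2\rho^2$, and Theorem \ref{thm:strong} applies.
\end{proof}

Two cases are not covered by our results. We do not know whether Theorem \ref{thm:free} holds for all Wigner matrices without \eqref{eq:norm}, an assumption that is automatic in the Gaussian case. We also give no criterion for strong convergence when the individual limits are neither semicircular nor circular.

\end{document}
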